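\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dens}{dens}

\begin{document}
\title{Independence Of General Collatz Sequences and Simultaneous Ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondal and Ghosh studied a Collatz sequence in every base and modelled its stopping time, heuristically, by a ruin problem. We prove that the ruin model gives the correct limit law for any finite number of bases at once. When one random integer is fed to several general Collatz maps, their convergence points and normalized stopping times become mutually independent, and the stopping times are Gaussian. The bases need not be coprime. Consequently, invariant sets of different maps are independent in natural density. For every $B$, a positive proportion of all integers converge to $1$ in all of the bases $2,\dots,B$.
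\end{abstract}
\maketitle

\section{Description Of The Problem : One Integer, Several Bases}

Call a pair of coprime integers $(b,q)$ \emph{admissible} if $2\le b<q<b^{b/(b-1)}$. This implies $q<2b$. A \emph{general Collatz map} with this pair is
\[
T(n)=\begin{cases} n/b, & b\mid n,\\ qn/b\ \text{rounded to an integer}, & b\nmid n,\end{cases}
\]
where the rounding is either always up or always down. The pair $(2,3)$, rounded up, gives the $3n+1$ map.

For $n\ge1$, the \emph{convergence point} $\mu(n)$ is the minimum of the orbit $n,Tn,T^2n,\dots$. The \emph{stopping time} $\sigma(n)$ is the first time this minimum is attained. Both are defined without any conjecture. If the orbit reaches $1$, then $\sigma(n)$ is the time it takes to do so. Put
\[
p=1-\frac1b,\qquad \lambda=\log b-p\log q>0,\qquad v=p(1-p)(\log q)^2,
\]
\[
Z(n)=\frac{\sigma(n)-\lambda^{-1}\log n}{\sqrt{v\lambda^{-3}\log n}}\qquad(n\ge2).
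\]
The problem is to find the joint law of the pairs $(\mu(n),Z(n))$ when several maps start from the same $n$.

\section{Contemporary Works : Background for this work}

\subsection{General Collatz Class}
These maps belong to the class of Hasse and M\"oller \cite{Mo}. Mondal and Ghosh \cite{MG} consider $q=b+1$. Their generalized sequence rounds up, once the forced division is merged into the preceding step, and their simplified sequence rounds down. They tabulate convergence points base by base. Assuming that digits behave randomly, they derive a stopping time linear in the number of digits. Other random walk models are surveyed in \cite{KL}.

\subsection{Stopping Time And Density}
For the $3n+1$ map, Tao \cite{Tao} proved that $\mu(n)$ is below any prescribed function tending to infinity, on a set of logarithmic density one. Gon\c calves, Greenfeld and Madrid \cite{GGM} extended this to the general class. Inselmann \cite{In} proved that almost all $3n+1$ orbits descend to $n^\epsilon$ at the predicted speed.

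Several preprints of 2026 go further, and we quote them from the account in \cite[\S1]{PT}. Mazur obtained Tao's theorem in natural density with a logarithmic time bound. Nashida obtained a power saving, and a natural density theorem for general maps. Leen proved that invariant sets of the $3n+1$ map have a natural density. Duran and Leen proved that nearby $3n+1$ orbits usually merge. Petojevi\'c and Tamura \cite{PT} found the sharp merging rate in general bases.

\subsection{Several Bases}
Each result above concerns one map at a time. For digit sums, independence in coprime bases is a classical problem of Gelfond, treated by B\'esineau \cite{Be} and, for Gaussian laws, by Drmota \cite{Dr}. We know of no such theorem for complete Collatz orbits. The Chinese remainder theorem needs coprime bases, and it controls $t_i$ steps in base $b_i$ only while $\prod b_i^{t_i}$ is less than $n$. That is too few steps to determine the convergence points.

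\section{The Work}

\subsection{Overview}
Write $\dens$ for natural density and $\Phi$ for the standard normal distribution function. Fix general Collatz maps $T_1,\dots,T_r$ whose pairs $(b_i,q_i)$ are distinct.

\begin{theorem}\label{main}\textbf{Independence Of Collatz Sequences.}

There are probability measures $\nu_i$ on the positive integers, $\nu_i$ depending only on $T_i$, such that
\[
\dens\{n:\ \mu_i(n)\in\mathcal A_i\text{ and }Z_i(n)\le y_i\text{ for all }i\}=\prod_{i=1}^r\nu_i(\mathcal A_i)\,\Phi(y_i)
\]
for all sets $\mathcal A_i$ of positive integers and all $y_i\in\mathbb R\cup\{\infty\}$.
\end{theorem}

\begin{theorem}\label{cor}\textbf{Simultaneous Convergence.}
\begin{enumerate}
\item If $T_i^{-1}\mathcal A_i=\mathcal A_i$ for each $i$, then $\dens\bigcap\mathcal A_i=\prod\dens\mathcal A_i$. In particular, a set invariant under two of the maps has density $0$ or $1$.
\item Choose any cycle of positive integers for each $T_i$. The integers whose $r$ orbits enter the $r$ chosen cycles have positive density.
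\item For every $B\ge2$, the integers that reach $1$ under the generalized sequence of \cite{MG} in every base $2,\dots,B$ have positive density. On this set, the $B-1$ normalized stopping times are asymptotically independent standard Gaussians.
\end{enumerate}
\end{theorem}

Our contribution is the case $r\ge2$, and we claim no priority for statements about one map. Section \ref{one} proves the single-map tools in the form we need. They show that a long interval of starting values descends like a random walk.

Section \ref{many} contains the new argument. The $r$ orbits lie near a line in $\mathbb R^r$. Unless its direction nearly satisfies a small integer relation, the line can be thickened to a tube at very little cost. In the tube the coordinates descend independently. A determinant argument shows that such relations occur at few heights, so the costs can be summed over the whole descent.

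Implied constants depend only on the maps unless indicated. The letter $\kappa$ denotes a small positive constant that may vary. We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\Z_b=\varprojlim\Z/b^k\Z$. The distance from a real $x$ to $\Z$ is $\|x\|$. Norms of periodic functions are normalized by the period.

\subsection{The Words Of A Sequence}
Let $\varepsilon=1$ for rounding up and $\varepsilon=-1$ for rounding down. The \emph{letter} of $n$ is the $w\in\{0,\dots,b-1\}$ with $b\mid qn+\varepsilon w$. Thus $Tn=(qn+\varepsilon w)/b$ when $w\ne0$, and $T$ extends to $\Z_b$. Let $w_1,w_2,\dots$ be the letters of $n,Tn,\dots$, and let $S_t$ count the nonzero letters among the first $t$. Then
\[
T^tn=\rho_tn+E_t,\qquad \rho_t=q^{S_t}b^{-t},\qquad E_t=\frac\varepsilon b\sum_{k\le t}w_k\frac{\rho_t}{\rho_k}.
\]
We use three standard facts, the first going back to Terras \cite{Te}.
\begin{itemize}
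\item[(F1)] Words of length $t$ correspond bijectively to classes modulo $b^t$. An integer $n$ has a given word exactly when the corresponding $\rho_tn+E_t$ is an integer. For Haar random $n\in\Z_b$, the letters are independent and uniform, and $T^tn$ is Haar random given the first $t$ of them.
\item[(F2)] We have $|E_t|\le2q^{S_t}$. The steps of the walk $-\log\rho_t$ have mean $\lambda$ and variance $v$. So $\E\rho_1^\gamma<1$ for some $\gamma\in(0,1)$, and then $\sup_t\E|E_t|^\gamma<\infty$.
\item[(F3)] For some $u_0$ and all $u\ge u_0$, the powers of $q$ modulo $b^u$ include every residue $\equiv1\pmod{b^{u_0}}$. The same holds with $b$ and $q$ exchanged. For a prime $\ell\mid b$ and $j\neq0$, we have $\ord_\ell(q^j-1)\le\ord_\ell j+O(1)$.
\end{itemize}
Fact (F3) follows from lifting the exponent and the Chinese remainder theorem.

\subsection{Distinct Pairs}

\begin{theorem}\label{mult}\textbf{Multiplicative Independence.}

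The numbers $\Lambda=b^b/q^{b-1}>1$ attached to two distinct admissible pairs are multiplicatively independent.
\end{theorem}

\begin{proof}[Proof of Multiplicative Independence]
Otherwise $b^{bx}=b'^{\,b'y}$ and $q^{(b-1)x}=q'^{\,(b'-1)y}$ for some positive integers $x,y$. If $b=b'$ then $q=q'$. So we may write $b=u^i<b'=u^j$ with $\gcd(i,j)=1$, and $q=w^k$, $q'=w^l$. Then $kj(b-1)b'=li(b'-1)b$.

The number $N=1+u+\dots+u^{j-1}$ is coprime to $b'$ and to $(b-1)/(u-1)$, so $N\mid kj$. Since $N>ju^{(j-1)/2}$, we get $k^2>u^{j-1}\ge b>w^k/2$. This forces $w=2$ and $k\le6$. Thus $u$ is odd and $u^{j-1}<36$.

If $j\ge3$, then $(u,j)$ is $(3,3)$, $(5,3)$ or $(3,4)$, and $N\mid kj$ fails. If $j=2$, then $u+1\le2k$ and $2^k<2u$. So $k\le3$ and $b'\in\{9,25\}$. Neither base forms an admissible pair with a power of $2$.
\end{proof}

\section{A Single Sequence At A Large Number Of Digits}\label{one}

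For $j=0$, the next theorem is a weaker form of the estimate in \cite{PT}. Its proof uses the same kind of ingredients: a symmetric walk, absorbing words and fractional moments.

\begin{theorem}\label{merge}\textbf{Merging Of Orbits.}

Let $x\in\Z_b$ be Haar random and $y=q^jx+c$, with integers $j\ge0$ and $c$. Put $m=j^2+\log(3+|c|)$. Outside a set of classes modulo $b^M$ of density $O((m/M)^{1/4})$, we have $T^My=T^Mx$ and $S_M(y)+j=S_M(x)$.
\end{theorem}

\begin{proof}[Proof of Merging Theorem]
Negation exchanges the two roundings, so assume $\varepsilon=1$. Put $j_t=j+S_t(y)-S_t(x)$ and
\begin{equation}\label{ct}
c_t=T^ty-q^{j_t}T^tx=\rho_t(y)c+E_t(y)-q^{j_t}E_t(x).
\end{equation}
The pair $(j_t,c_t)$ depends only on $x\bmod b^t$, and by (F1) it is a Markov chain. Here $c_t\in\Z[1/q]$, and $c_t\in\Z$ when $j_t\ge0$. It suffices to show that the time $\tau$ of absorption at $(0,0)$ satisfies $\E\tau^{1/4}\ll m^{1/4}$.

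\emph{Returns to zero.} Call $t$ idle if $b\mid c_t$. At an idle time $j_t$ does not move. At other times it moves by $+1$ or $-1$, each with probability $1/b$. Suppose $j_t=i\ne0$, and fix a prime $\ell\mid b$.

If $q^i\equiv1\pmod b$, idleness means that the two letters agree. So $u$ consecutive idle times force $b^u\mid(q^i-1)T^tx+c_t$. By (F3), this has conditional probability $O(\ell^{\ord_\ell i-u})$.

If $q^i\not\equiv1\pmod b$, then at an idle time at least one letter of $T^tx$ makes the next time non-idle. Suppose not. The letter $0$ gives $b^2\mid c_t$. The other letters then give $q^iw\bmod b^2\in[1,b-1]$ for $1\le w<b$. Taking $w=1$ and $w=b-1$ forces $q^i\equiv1\pmod{b^2}$, a contradiction.

So each visit to $i$ has conditional expected length $O(1+\ord_\ell i)$. A simple random walk started at $i_0$ and killed at $0$ visits each site at most $2|i_0|$ times on average. It reaches $\pm D$ with probability at most $|i_0|/D$. Hence $j_t$ reaches $\{0,\pm D\}$ in expected time $O(|i_0|D)$ when $|i_0|<D$. Taking $D=\lceil\sqrt u\rceil$, the time to reach $0$ exceeds $u$ with probability $O(|i_0|/\sqrt u)$.

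\emph{Absorption is possible.} Start at $(0,c)$. If $b\mid c$, the letter $0$ leads to $(0,c/b)$. Otherwise give $x$ the word $(w,0)$ and $y$ the word $(0,w')$, where $w\equiv qc$ and $w'\equiv-\lfloor qc/b\rfloor$ modulo $b$. Since $\lfloor qc/b\rfloor+\lfloor-qc/b\rfloor=-1$, we can ensure $w'\ne0$ by exchanging $x$ and $y$. The new difference $c'=(qc+bw'-w)/b^2$ is an integer, so by (F1) this move has positive probability.

We have $|c'|\le(q|c|+b^2-b-1)/b^2$. This is at most $\frac34|c|+1$, and is less than $|c|$ when $|c|\ge2$. For $c=-1$ and $b\ge3$, we get $w=2b-q$, $w'=2$ and $c'=0$. For $b=2$, the integers $8k+4$ and $8k+5$ reach the state $(0,0)$ in three steps. So absorption within $O(\log(3+|c|))$ steps has positive probability.

\emph{Rounds.} From a state of size $m$, a round runs for $\lceil Cm\rceil$ steps, with $C$ large, and then waits until $j_t=0$. When the waiting begins, $\E|j_t|\ll\sqrt m$. So the duration $\theta$ of the round satisfies $\PP(\theta>u)\ll\sqrt{m/u}$, and $\E\theta^{1/4}\ll m^{1/4}$.

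By (F2) and \eqref{ct}, $\E[|c_t|^\gamma;\,j_t=0]\ll1$ for $t\ge Cm$. A union bound over $t\le V^{\gamma/2}$ gives $\PP(|c_\theta|>V)\ll\sqrt m\,V^{-\gamma/4}$. The size $m'$ after the round therefore satisfies $\E m'\ll\log(2m)$.

Give a state $(0,c)$ the weight $m^{1/4}+B$ if $c\ne0$, and $0$ if $c=0$. For $m$ large, one round lowers the expected weight by at least $m^{1/4}/2$, whatever $B\ge0$ is. The finitely many other states with $c\ne0$ can be absorbed within one round, so the same holds for them if $B$ is large. Thus the expected sum of $(\text{size})^{1/4}$ over all rounds begun before absorption is $O(m^{1/4})$. Subadditivity of $t^{1/4}$ finishes the proof.
\end{proof}

A \emph{test function} is $f(n)=z^{\sigma(n)}g(\mu(n))$ with $|z|=1$ and $|g|\le1$. For real $y>0$ we put $f(y)=f(\lceil y\rceil)$. All estimates below are uniform in $z$ and $g$.

If $n\ge8b^{2M}$, then $|E_k|\le\rho_kn/4$ for $k\le2M$. So $\sigma(n)\ge M$ whenever $\rho_{2M}\le\frac14\min_{k<M}\rho_k$. By (F2), it follows that
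\begin{equation}\label{inv}
f(n)=z^Mf(T^Mn)\qquad(n\ge8b^{2M})
\end{equation}
outside a set of classes modulo $b^{2M}$ of density $O(e^{-\kappa M})$. With $j,c,m$ as in Theorem \ref{merge}, we deduce that
\begin{equation}\label{near}
f(q^jn+c)=f(n)\qquad(n\ge b^{6M})
\end{equation}
outside a set of classes modulo $b^{2M}$ of density $O((m/M)^{1/4})$.

The next two theorems follow the scheme of Tao \cite{Tao}, see also \cite{GGM}, including his pairing of steps and his black and white points. We fix both $L$ and $S_L$, and we use (F3) in place of his geometry of triangles. Reversing the word shows that $(S_L,E_L)$ has the same law as $(S_L,F_L)$, where $F_L=\frac\varepsilon b\sum_{k\le L}w_k\rho_{k-1}$. The ring $\Z[1/b]$ acts on $\Z[1/q]/\Z$. The \emph{level} of $\eta$ in this group is the least $m\ge0$ with $q^m\eta=0$.

\begin{theorem}\label{fourier}\textbf{Fourier Decay.}

If $\eta$ has level $m\ge1$ and $s\ge m$, then $\E[\ee(F_L\eta);\,S_L=s]\ll_Am^{-A}$ for every $A$.
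\end{theorem}

\begin{proof}[Proof of Fourier Decay Theorem]
Put $\eta_0=\varepsilon(b-1)b^{-2}\eta$, which has level $m-O(1)$, and $\eta_t=\rho_t\eta_0$. Call an even time $t$ \emph{white} if $\|\eta_t\|\ge1/(2q^2)$, and \emph{black} otherwise. Call it \emph{useful} if it is white and $S_{t+2}-S_t=1$. Let $U$ be the total number of useful times.

Condition on all $S_t$ with $t\le L$ even, and on $w_L$ if $L$ is odd. The expectation then factors over pairs of letters. At a useful time, the pairs $(1,0)$ and $(0,1)$ each have probability $1/(2b-2)$, and their phases differ by $\eta_t$. So that factor has modulus at most a constant $\vartheta\in(0,1)$. On $S_L=s$, no time $t\ge L$ is white. Hence the expectation is $O(\E\vartheta^U)$.

Let $\Psi(m)$ be the supremum of $\E\vartheta^U$ over all $\eta_0$ of level at least $m$. Fix $\beta$ with $\log_bq<\beta<1/p$. We claim that, for each $K$, \emph{the probability of fewer than $K$ white times before $\beta m$ tends to $0$ as $m\to\infty$, uniformly over $\eta_0$ of level $m$.}

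Assume the claim. Each white time is useful with conditional probability $2p(1-p)$. At time $2\lceil\beta m/2\rceil$ the level is still at least $\kappa m$, except with probability $O(e^{-\kappa m})$. The Markov property gives $\Psi(m)\le o(1)\Psi(\kappa m)+O(e^{-\kappa m})$, and hence $\Psi(m)\ll_Am^{-A}$.

To prove the claim, let $\theta_t\in(-\frac12,\frac12]$ represent $\eta_t$. If $t$ and $t+2$ are black, then $b^2\theta_{t+2}=q^{S_{t+2}-S_t}\theta_t$. Indeed the two sides agree modulo $1$ and have modulus less than $\frac12$. Take $D$ large and even, then $D'$ much larger and even, and then $m$ large.

If each of the first $K$ blocks of length $D'$ contains a white time, we are done. Otherwise there is a first time $t_0<KD'$ at which $b^{D'-2}$ divides $\theta_{t_0}$ in $\Z[1/q]$. Condition on the letters up to this stopping time. Write $\theta_{t_0}=b^j\omega$ with $b\nmid\omega$ in $\Z[1/q]$. Since $q^m\theta_{t_0}$ is a nonzero integer, $D'-2\le j\le m\log_bq$.

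For $t=t_0+j+u$ with $0\le u\le KD$, put $S=S_t-S_{t_0}$. Then
\[
\eta_t\equiv\theta_{t_0}\rho_t/\rho_{t_0}-k/b^u\pmod 1,\qquad k\in\Z,\quad k\equiv q^S\omega\pmod{b^u},
\]
where the right side is computed in $\mathbb R$. As $D'\to\infty$, the first term tends to $0$ in probability. Also the binomial variable $S$ becomes uniform modulo the order of $q$ modulo $b^u$. By (F3), the law of $k/b^u\bmod1$ approaches a mixture of uniform laws on equally spaced sets. Since $b\nmid\omega$, each set has at least $2^{u-u_0-1}$ points. For $u\ge D-2$ this gives
\[
\PP(\|\eta_t\|\le e^{-\lambda D/2})\ll e^{-\lambda D/2}+2^{-D}+o_{D'\to\infty}(1).
\]
Now take $K$ consecutive blocks of length $D$, starting at $t_0+j$. If one has no white time, its last even time $t$ satisfies $\|\eta_t\|\le\rho_t/\rho_{t-D+2}$. This ratio exceeds $e^{-\lambda D/2}$ with probability $O(e^{-\kappa D})$. So all $K$ blocks contain white times, with probability arbitrarily near $1$. They end before $\beta m$, which proves the claim.
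\end{proof}

For $y\in\Z$ put $h_{L,s}(y)=q^s\,\PP(S_L=s,\ E_L\equiv y\bmod q^s)$. Let $\Pi_m$ average a periodic function over each class modulo $q^m$.

\begin{theorem}\label{mix}\textbf{Mixing.}

For every $A$ we have $\|h_{L,s}-\Pi_mh_{L,s}\|_1\ll_Am^{-A}$, uniformly in $L$ and $s$.
\end{theorem}

\begin{proof}[Proof of Mixing Theorem]
The operator $\Pi_k-\Pi_{k-1}$ projects on the frequencies of level $k$. It suffices to show $\|(\Pi_k-\Pi_{k-1})h_{L,s}\|_1\ll_Ak^{-A}$ for $k\le s$ and every $A$.

Put $u=\lfloor k\log_bq\rfloor$ and $V=k^{A/\gamma}$. Since $p\log_bq<1$, we may discard the events $S_u>(1-\kappa)k$ and $|F_u|>V$ at a cost of $O_A(k^{-A})$. If $L<u$, nothing remains. Otherwise write $F_L=F_u+\rho_uF'_{L-u}$, with $F'$ independent of the first $u$ letters, and fix $S_u=s'\le(1-\kappa)k$.

By (F1), the integers $b^uF_u$ are distinct for distinct such words. They lie in $[-Vq^k,Vq^k]$. So the restricted law of $F_u\bmod q^k$ has density at most $b(2V+1)$ with respect to the uniform law. The term $\rho_uF'_{L-u}$ multiplies each Fourier coefficient of level $k$ by a factor to which Theorem \ref{fourier} applies at level $k-s'\ge\kappa k$. By Parseval's identity, the contribution of $s'$ has $L^2$ norm $O_{A'}(Vk^{-A'})$ for every $A'$. Now sum over $s'$.
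\end{proof}

Write $\langle f\rangle_I$ for the mean of $f$ over a real interval $I\subset(0,\infty)$.

\begin{theorem}\label{trans}\textbf{Descent Of An Interval.}

Let $\tau$ be a finite stopping time of a sequence of independent uniform letters. If $|I|\ge b^{50L}$, then
\[
\langle f\rangle_I=\E\big[z^\tau\langle f\rangle_{\rho_\tau I}\big]+O\big(L^{-1/8}+\PP(\tau>L)\big).
\]
\end{theorem}

\begin{proof}[Proof of Descent Theorem]
First take $\tau=L$, assuming only $|I|\ge b^{20L}$. The integers of $I$ with a given word are mapped bijectively onto the integers $y\equiv E_L\pmod{q^{S_L}}$ in $\rho_LI+E_L$. By (F2), dropping the shift $E_L$ of this interval changes $O(1)$ terms. With $I_s=q^sb^{-L}I$, equation \eqref{inv} gives
\[
\langle f\rangle_I=z^L\sum_s\frac1{|I_s|}\sum_{y\in I_s\cap\Z}f(y)h_{L,s}(y)+O(e^{-\kappa L}).
\]
Let $m=\lceil\sqrt L\rceil$. By Theorem \ref{mix}, replacing $h_{L,s}$ by $\Pi_mh_{L,s}$ costs $O(1/L)$ in total. For $0\le c<q^m$, equation \eqref{near} gives $f(y)=f(y+c)$ outside a set of classes modulo $b^{2L}$ of density $O(L^{-1/8})$. As $b$ and $q$ are coprime, that set has the same relative mass under the weight $\Pi_mh_{L,s}$. Averaging over $c$ therefore replaces the weight by its mean $\PP(S_L=s)$. End effects and the integers below $b^{6L}$ are negligible, because $|I_s|\ge b^{19L}$.

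In general we may assume $\tau\le L$. Apply the case just proved to $I$ with $2L$ steps, and to $\rho_\tau I$ with $2L-\tau$ steps, and compare.
\end{proof}

\section{Several Sequences As Independent Ruin Problems}\label{many}

Fix a test function $f_i$ for each $T_i$, with parameters $z_i$ and $g_i$. Put $\delta=1/(64r)$ and
\[
J(\alpha,u)=\int_1^2\prod_{i=1}^rf_i(\alpha_ix+u_i)\,dx.
\]
We say that $\alpha$ has \emph{height} $a$ if $e^a/b_i<\alpha_i\le e^a$ for all $i$. It is then \emph{$L$-resonant} if $|m\cdot\alpha|\le e^{a/2}$ for some nonzero $m\in\Z^r$ with $\max|m_i|\le e^{C_0L}$. The constants $C_0$ and $C_1$ are fixed in the next proof.

\begin{theorem}\label{shift}\textbf{Thickening Of A Line.}

Let $\alpha$ have height $a\ge C_1L$, where $L$ is a positive integer, and let $u\in[0,e^L]^r$. Then $J(\alpha,u)-J(\alpha,0)\ll(L/a)^{1/4}$. If $\alpha$ is not $L$-resonant, then
\[
J(\alpha,u)-J(\alpha,0)\ll L^{-\delta/2}.
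\]
\end{theorem}

\begin{proof}[Proof of Thickening Theorem]
The first bound follows from \eqref{near} with $j=0$ and $M=\lfloor a/(7\log b_i)\rfloor$, applied to each factor. For the second we may assume that $L$ is large. In Steps 1 and 2 we drop the index $i$.

\emph{Step 1: periodic and slowly varying parts.} Put $t=\lceil3L/\lambda\rceil$. Divide the integers within $L^{1/2+\delta}$ of $pt$ into $O(L^{2\delta})$ intervals $B$ of length at most $L^{1/2-\delta}$. Put $\rho_B=q^{\max B}b^{-t}$, so that $\log\rho_B=-3L+O(L^{1/2+\delta})$. Define
\[
G_B(y)=1[S_t(\lceil y\rceil)\in B],\qquad H_B(y)=z^te^{-3L}\int_0^{e^{3L}}f(\rho_B(y+\xi))\,d\xi.
\]
Then $G_B$ has period $b^t$, and $H_B$ has Lipschitz constant at most $2e^{-3L}$.

Fix $\xi$, the offset $\zeta=\lceil y\rceil-y$, and the first $t$ letters of $n=\lceil y\rceil$. Except for a proportion $O(1/L)$ of words, $S_t$ lies in some $B$ and $|E_t|\le e^{\sqrt L}$. In that case
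\[
\lceil\rho_B(y+\xi)\rceil=q^jT^tn+c,\qquad j=\max B-S_t,\quad c=\lceil\rho_B(\xi-\zeta)-q^jE_t\rceil.
\]
Here $j$ and $c$ are fixed, and $j^2+\log(3+|c|)\ll L^{1-2\delta}$. Meanwhile $T^tn$ runs through a progression with difference coprime to $b$. Apply \eqref{inv} with $M=t$ and \eqref{near} with $M=L$, and average. If $C_1$ is large, we get
\begin{equation}\label{dec}
\int_1^2\Big|f-\sum_BG_BH_B\Big|(\alpha x+u)\,dx\ll L^{-\delta/2}.
\end{equation}
The sum has modulus at most $1$, because the $G_B$ have disjoint supports.

\emph{Step 2: no frequency band carries much mass.} Expand $G=G_B$ as $\sum_\theta\widehat G(\theta)\ee(\theta y)$, with $\theta\in b^{-t}\Z$. We have $\lceil qy\rceil=q\lceil y\rceil+c$, where $|c|<q$ and $c$ depends only on $\zeta$. By Theorem \ref{merge}, $S_t(\lceil qy\rceil)=S_t(\lceil y\rceil)-1$ outside a set of density $O(L^{-1/4})$. Each value of $S_t$ has probability $O(L^{-1/2})$. Hence $\|G(q\,\cdot)-G\|_2\ll L^{-1/8}$. Project both functions on the frequencies $|\theta|<qW$ and subtract the squared norms. This gives
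\begin{equation}\label{band}
\sum_{W\le|\theta|<qW}|\widehat G(\theta)|^2\ll L^{-1/8}\qquad\text{for every }W>0.
\end{equation}

\emph{Step 3: averaging along the line.} Insert \eqref{dec} for every $i$, at both $u$ and $0$. There are $O(L^{2r\delta})=O(L^{1/32})$ choices of intervals $B_1,\dots,B_r$. So it suffices to show that each choice contributes $O(L^{-1/16})$ to the difference.

Fix a choice, and write $\mathbf G(y)=\prod_iG_i(y_i)$ and $\beta=e^{-a}\alpha$. Removing $u_i$ from the argument of $H_i$ costs $O(e^{-2L})$. Next substitute $x+\xi e^{-a}$ for $x$ and average over $0\le\xi\le e^{2L}$. The $H_i$ and the limits of integration change by $O(e^{-L})$. So the contribution is at most $\int_1^2|R(\alpha x)|\,dx+O(e^{-L})$, where
\[
R(y)=e^{-2L}\int_0^{e^{2L}}\big(\mathbf G(y+\xi\beta+u)-\mathbf G(y+\xi\beta)\big)\,d\xi.
\]
Let $Q_i=b_i^{t_i}$ be the period of $G_i$. On the torus $\prod\mathbb R/Q_i\Z$, Parseval's identity gives
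\[
\|R\|_2^2\ll\sum_\theta\min(1,|\theta\cdot u|^2)\,\min(1,|e^{2L}\theta\cdot\beta|^{-2})\prod_i|\widehat G_i(\theta_i)|^2.
\]
Terms with all $|\theta_i|\le e^{-3L/2}$ contribute $O(e^{-L})$. Terms with $|\theta\cdot\beta|\ge e^{-7L/4}$ contribute $O(e^{-L/2})$. In a remaining term some $|\theta_i|$ exceeds $e^{-3L/2}$. Given the other coordinates, this $\theta_i$ is confined to an interval of length $O(e^{-7L/4})$, and so to one band of \eqref{band}. Hence $\|R\|_2^2\ll L^{-1/8}$.

\emph{Step 4: from the torus to the line.} By Cauchy--Schwarz, it remains to show that $\int_1^2R(\alpha x)^2dx=\|R\|_2^2+O(e^{-L})$. The function $R^2$ is an average of signed sums of four products $\prod_iV_i(y_i)$. Each $V_i$ takes the values $0$ and $1$, has period $Q_i$, and has at most $2Q_i$ jumps per period.

Put $Q=\prod Q_i=e^{O(L)}$ and $D=\lceil Q^2e^{2L}\rceil$. Replace each $V_i$ by its Fej\'er mean of degree $D$. This costs $O(Q(\log D)/D)=O(e^{-L})$, both on the torus and on the line. On the line, each nonconstant term now has frequency $(m\cdot\alpha)/Q$, with $0\ne m\in\Z^r$ and $|m_i|\le DQ$.

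Choose $C_0$ so that $DQ\le e^{C_0L}$. As $\alpha$ is not resonant, these terms contribute $O(D^rQe^{-a/2})$. This is $O(e^{-L})$ when $C_1$ is large.
\end{proof}

Now take $r$ \emph{independent} sequences of uniform letters, one for each map, with multipliers $\rho_{i,t}$. For $a\le\log X$, define the ruin times and the positions at ruin by
\[
\tau_i(a)=\min\{t:X\rho_{i,t}\le e^a\},\qquad\alpha_i(a)=X\rho_{i,\tau_i(a)}.
\]
The vector $\alpha(a)$ has height $a$. Put $\kappa_1=\min_i\lambda_i/(100\log b_i)$, and let $\kappa_2>0$ be a sufficiently small constant. A \emph{stage} is a descent from a large height $a$ to a height $a'$ with $\kappa_2a/2\le a-a'\le\kappa_2a$. For a stage put
\[
L=\lceil a^{1-\delta/4}\rceil,\qquad M=\Big\lceil\frac{a-a'}{\kappa_1L}\Big\rceil,\qquad d=\frac{a-a'}M,\qquad a_k=a-kd.
\]
Then $M\asymp a^{\delta/4}$ and $\kappa_1L/2\le d\le\kappa_1L$.

\begin{theorem}\label{rare}\textbf{Resonances Are Rare.}

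In any stage, the expected number of $k\in\{0,\dots,M\}$ for which $\alpha(a_k)$ is $L$-resonant is $O(M^{1/8})$.
\end{theorem}

\begin{proof}[Proof of Resonance Theorem]
Restart each walk at $\tau_i(a)$. By Hoeffding's inequality, outside an event of probability $O(1/a)$, every restarted walk satisfies $|S_t-p_it|\le L$ for $t\le a/\lambda_i$. We bound the number of resonances whenever this holds.

The passage to height $a_k$ then takes $kd/\lambda_i+O(L)$ steps. The ratios $\pi_{ik}=\alpha_i(a_k)/\alpha_i(a)$ are rationals composed of a fixed finite set of primes $\ell$, and
\begin{equation}\label{val}
\ord_\ell\pi_{ik}=kd\,\omega_i(\ell)+O(L),\qquad\omega_i(\ell)=-\frac{\ord_\ell\Lambda_i}{\log\Lambda_i}.
\end{equation}
By Theorem \ref{mult}, the vectors $\omega_1,\dots,\omega_r$ are distinct.

For nonempty $\Sigma\subset\{1,\dots,r\}$, call $R\subset\{0,\dots,M\}$ \emph{$\Sigma$-deficient} if some matrix
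\[
(m_{ik}\pi_{ik})_{k\in R,\ i\in\Sigma},\qquad m_{ik}\in\Z,\quad0<|m_{ik}|\le e^{C_0L},
\]
has rank less than $|\Sigma|$.

Choose a relation for each resonant $k$. The $k$ whose relations have a given support $\Sigma$ form a $\Sigma$-deficient set. Otherwise, clearing denominators gives a nonsingular integer matrix with entries at most $e^{O(ML)}$. It maps $(\alpha_i(a))_{i\in\Sigma}$ to a vector of size at most $e^{a/2+O(ML)}$. Cramer's rule then gives $\alpha_i(a)\le e^{a/2+O(\kappa_2a)}$, with an implied constant independent of $\kappa_2$. This is false for small $\kappa_2$.

Let $N_\Sigma(D)$ be the largest size of a $\Sigma$-deficient set contained in $D$ consecutive integers. It now suffices to prove $N_\Sigma(D)\ll D^{1/8}$. We use induction on $|\Sigma|$, noting that $N_\Sigma=0$ when $|\Sigma|=1$.

For $|\Sigma|\ge2$, choose $\ell$ such that $\omega_i(\ell)$ is not constant on $\Sigma$. Let $\Sigma_1$ be the set where it is largest, and let $\Sigma_2=\Sigma\setminus\Sigma_1$. Write $\omega(\Sigma')=\sum_{i\in\Sigma'}\omega_i(\ell)$. Take a deficient set $R$, with its matrix, inside $KD$ consecutive integers. Cut these integers into $K$ pieces of length $D$. Call a piece \emph{rich} if it contains more than $\max_jN_{\Sigma_j}(D)$ elements of $R$.

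Suppose two rich pieces start at $k_1<k_2$. For $j=1,2$, choose $|\Sigma_j|$ rows in piece $j$ whose minor on the columns $\Sigma_j$ is nonzero. Divide each column $i$ of this minor by $\pi_{ik}$, for one fixed row $k$ of the minor. By \eqref{val}, the result is a nonzero rational with numerator and denominator at most $e^{O(DL)}$. So the product of the two minors has $\ell$-adic order
\[
k_1d\,\omega(\Sigma_1)+k_2d\,\omega(\Sigma_2)+O(DL).
\]
Up to sign, this product is part of the expansion of the determinant on all the chosen rows. Every other term gives the rows of the first piece a column set $\Sigma'\ne\Sigma_1$ of size $|\Sigma_1|$. The order of such a term is larger by
\[
(k_2-k_1)d\,\big(\omega(\Sigma_1)-\omega(\Sigma')\big)+O(DL).
\]
This is positive if $k_2-k_1\ge CD$, for an integer constant $C\ge1$ independent of $K$. The determinant would then be nonzero, contrary to deficiency.

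So at most $C$ pieces are rich. Since subsets of deficient sets are deficient,
\[
N_\Sigma(KD)\le C\,N_\Sigma(D)+O(KD^{1/8}).
\]
Take $K=(2C)^8$ and iterate from $N_\Sigma(1)\le1$.
\end{proof}

\begin{theorem}\label{ruin}\textbf{Simultaneous Ruin.}

For $a\ge1$ and $X\ge e^{2a}$,
\[
\int_1^2\prod_if_i(Xx)\,dx=\int_1^2\prod_i\E\big[z_i^{\tau_i(a)}f_i(\alpha_i(a)x)\big]\,dx+O(a^{-\delta/32}).
\]
\end{theorem}

\begin{proof}[Proof of Simultaneous Ruin Theorem]
We may assume that $a$ is large. Put $\mathcal J(a)=\E[J(\alpha(a),0)\prod_iz_i^{\tau_i(a)}]$. The two integrals are $\mathcal J(\log X)$ and $\mathcal J(a)$.

Consider one step $a_k\to a_{k+1}$ of a stage. Condition on the walks up to the times $\tau_i(a_k)$, and write $\alpha=\alpha(a_k)$. By Theorem \ref{shift}, replace $J(\alpha,0)$ by the mean of $J(\alpha,u)$ over $u\in[0,e^L]^r$. This mean equals
\[
\int_1^2\prod_i\langle f_i\rangle_{\alpha_ix+[0,e^L]}\,dx.
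\]
For each $x$, apply Theorem \ref{trans} to each factor separately. Use the stopping time $\tau_i'=\tau_i(a_{k+1})-\tau_i(a_k)$ and the length $L_i=\lfloor L/(50\log b_i)\rfloor$. By the choice of $\kappa_1$, we have $\PP(\tau_i'>L_i)\ll e^{-\kappa L}$. The walks are independent, so up to $O(L^{-1/8})$ we obtain
\[
\E\Big[J(\alpha(a_{k+1}),u')\prod_iz_i^{\tau'_i}\Big].
\]
Here, given the walks, $u'$ is uniform in the box with sides $[0,e^L\alpha_i(a_{k+1})/\alpha_i]\subset[0,e^L]$. A second use of Theorem \ref{shift} replaces $u'$ by $0$.

Sum the errors over a stage from $a$ to $a'$, using Theorem \ref{rare}:
\[
\mathcal J(a)-\mathcal J(a')\ll ML^{-\delta/2}+M^{1/8}(L/a)^{1/4}\ll a^{-\delta/32}.
\]
The whole descent from $\log X$ can be cut into stages whose heights form a geometric progression. Their errors form a geometric series, which gives the theorem.
\end{proof}

\section{Probability Formulae For Convergence Points And Stopping Times}

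We use the following renewal theorem \cite[Chapter VIII]{Si}. Suppose the steps of a random walk have mean $\lambda>0$ and finite variance $v>0$, and are not supported on a discrete subgroup of $\mathbb R$. Let $\tau$ be the first passage time over $N$. As $N\to\infty$, the variable $(\tau-N/\lambda)/\sqrt{v\lambda^{-3}N}$ and the overshoot converge jointly in law to independent limits. The first limit is standard normal, and the second has a density. This applies to $-\log\rho_t$, since $\log q/\log b$ is irrational.

\begin{proof}[Proof of Independence Theorem \ref{main}]
For fixed $a$ and $X\to\infty$, the variable $e^{-a}\alpha_i(a)$ converges in law to a variable $O_i\in(0,1]$. Its law has a density and does not depend on $a$. Let $g_i$ be the indicator of $\mathcal A_i$, and put
\[
D_i(y)=\E\,g_i(\mu_i(\lceil yO_i\rceil)).
\]
This is a uniformly continuous function of $\log y$.

Put $s_i=\sqrt{v_i\lambda_i^{-3}\log X}$. For $\xi\in\mathbb R^r$, let $\chi(X)$ be the mean over the integers $n\in(X,2X]$ of
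\[
\prod_ig_i(\mu_i(n))\,\ee\big(\xi_i(\sigma_i(n)-\lambda_i^{-1}\log X)/s_i\big).
\]
Apply Theorem \ref{ruin} with $z_i=\ee(\xi_i/s_i)$. On the bounded range $(0,2e^a]$, the factor $z_i^{\sigma_i}$ in $f_i$ tends uniformly to $1$. The renewal theorem gives
\begin{equation}\label{lim}
\limsup_{X\to\infty}\Big|\chi(X)-e^{-2\pi^2|\xi|^2}\int_1^2\prod_iD_i(e^ax)\,dx\Big|\ll a^{-\delta/32}.
\end{equation}

First use \eqref{lim} for the single map $T_i$, with $\xi=0$. It shows that $\chi(X)$ and $\int_1^2D_i(yx)\,dx$ have a common limit as $X,y\to\infty$. Call it $\nu_i(\mathcal A_i)$. This defines a finitely additive probability. If all elements of $\mathcal A_i$ exceed $2e^a+1$, the integral in \eqref{lim} vanishes. So the tails of $\nu_i$ tend to $0$, and $\nu_i$ is a probability measure.

Summing over dyadic intervals gives $y^{-1}\int_0^yD_i\to\nu_i(\mathcal A_i)$. So the mean of $D_i$ over $[y,(1+\eta)y]$ has the same limit for each $\eta>0$. By uniform continuity, $D_i(y)\to\nu_i(\mathcal A_i)$.

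Now let $a\to\infty$ in \eqref{lim} for all $r$ maps. We get $\chi(X)\to e^{-2\pi^2|\xi|^2}\prod_i\nu_i(\mathcal A_i)$. Since $\log n=\log X+O(1)$, L\'evy's continuity theorem gives the stated limit on $(X,2X]$. Summing over dyadic intervals gives the natural density.
\end{proof}

The last ingredient is positivity. Counting predecessors through $q$-adic averages goes back to Wirsching \cite{Wi}.

\begin{theorem}\label{pos}\textbf{Every Cycle Attracts A Positive Density.}

The integers whose orbits enter a given cycle of positive integers have positive density.
\end{theorem}

\begin{proof}[Proof of Positive Density Theorem]
The density exists by Theorem \ref{main}, so it suffices to bound the logarithmic density from below.

For a word $\mathbf w$ of length $t$ and multiplier $\rho$, put $\mathcal L_{\mathbf w}\phi(y)=\rho\,\phi(n)$ if an integer $n$ with this word has $T^tn=y$. Otherwise put $\mathcal L_{\mathbf w}\phi(y)=0$. This operator preserves periodicity modulo a power of $q$, and multiplies means by $b^{-t}$.

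Let $U_L=\sum_{|\mathbf w|=L}\mathcal L_{\mathbf w}1=\sum_sh_{L,s}$, and put $m=\lceil pL/2\rceil$. The residue $F_t\bmod q^m$ stops changing once $S_t\ge m$. So $\|\Pi_mU_L-\Pi_mU_{L'}\|_1\ll e^{-\kappa L}$ for $L'\ge L$. By Theorem \ref{mix},
\begin{equation}\label{UL}
\|U_L-U_{L'}\|_1\ll L^{-4}\qquad(L\le L'\le5L).
\end{equation}

Let $y_0$ lie on the cycle. By (F3), there is $m_0$ such that every class modulo a power of $q$ contained in $y_0+q^{m_0}\Z$ contains infinitely many numbers $y_0b^j$. Let $\mathbf w_0$ be the word of enough turns of the cycle from $y_0$ to include $m_0$ nonzero letters.

Call a word of length $k$ \emph{good} if $\rho\le e^{-\lambda k/2}$. The zero word is good, and the proportion of words that are not good is $O(e^{-\kappa k})$. Let $\mathcal G_k$ be the sum of $\mathcal L_{\mathbf w}$ over good words of length $k$. Put $P_k=\mathcal L_{\mathbf w_0}\mathcal G_1\cdots\mathcal G_k$.

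The words in $P_k$ have length $t_k=|\mathbf w_0|+k(k+1)/2$ and multiplier $\rho\ll e^{-\lambda k^2/4}$. By (F2), their offsets $E$ are $O(1+\sum_jq^je^{-\lambda(j-1)^2/4})=O(1)$. This remains true if any word of length at most $2k+1$ is placed in front. For fixed $y$ and $\rho$, the corresponding $n=(y-E)/\rho$ are distinct integers in an interval of length $O(1/\rho)$. There are $O(k^2)$ values of $\rho$. So for $\phi$ of period $q^{5k}$,
\begin{equation}\label{Pk}
\sup|P_k\phi|\ll k^2\|\phi\|_1.
\end{equation}

Put $\phi_k=P_kU_k$. By \eqref{UL} and \eqref{Pk},
\[
\phi_{k+1}-\phi_k=P_k(\mathcal G_{k+1}U_{k+1}-U_k)=O(k^{-2})
\]
uniformly. Each $\phi_k$ is periodic modulo a power of $q$ and is supported on $y_0+q^{m_0}\Z$. Their means are bounded below by a positive constant. Choose $k_0$ large, and a class on which $\phi_{k_0}$ is at least its mean. In this class choose $y=y_0b^j$ not on the cycle. Then $\phi_k(y)\gg1$ for all $k\ge k_0$.

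By \eqref{UL} and \eqref{Pk} again, $P_kU_L(y)\gg1$ for large $k$ and $k\le L\le2k+1$. The lengths $t_k+L$ cover all large integers $t$. Every predecessor $n$ counted here is positive and satisfies $\rho n=y-E\ll_y1$. Hence
\[
\sum_{T^tn=y}\frac1n\gg_y1\qquad\text{for all large }t.
\]
These sets of predecessors are disjoint, because $y$ is not periodic. The $t$-th lies in $[1,b^ty]$. Summing over $t$ gives positive lower logarithmic density.
\end{proof}

\begin{proof}[Proof of Simultaneous Convergence Theorem \ref{cor}]
If $\mathcal A_i$ is invariant, then $n\in\mathcal A_i$ exactly when $\mu_i(n)\in\mathcal A_i$. So (1) is Theorem \ref{main} with all $y_i=\infty$. A set invariant under two maps has a density equal to its own square. Part (2) follows from (1) and Theorem \ref{pos}.

For (3), the pair $(b,b+1)$ is admissible, since $(1+1/b)^{b-1}<b$. With rounding up it has the cycle $1\to2\to\dots\to b\to1$. Apply (2), and Theorem \ref{main} with all $\mathcal A_i=\{1\}$.
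\end{proof}

\section{Summary And Further Work}

General Collatz sequences with distinct pairs behave as independent ruin problems, although they share their starting value. Every combination of the attractors found in \cite{MG}, one for each base, occurs with positive density. For example, a positive proportion of integers reach $1$ in bases $2$ and $4$, but enter the cycle $7,10,14,19,26,35,47,63,21$ in base $3$.

We do not evaluate the measures $\nu_i$. In particular, we do not prove that $\nu(\{1\})=1$ for the $3n+1$ map. The theorem gives the limit law of the stopping time, and does not control its mean. Two roundings of the same pair are not covered, because their vectors $\omega_i$ in \eqref{val} coincide. It would also be interesting to let the number of bases grow with $n$.

\end{document}
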